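# Second-order scaling law and sharp mitigation limit for the slow flow of an unstable mechanical system coupled to a nonlinear energy sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear energy sink (NES) keeps an unstable mode bounded as long as the growth rate stays below a mitigation limit. The best available prediction of this limit contains a formal correction of order $\epsilon^{2/3}$, where $\epsilon$ is the mass ratio. We prove that the slow flow has a mitigation limit, sharp up to an exponentially small interval, and we compute it with error $O(\epsilon^{4/3})$. Two further terms appear, of orders $\epsilon\ln(1/\epsilon)$ and $\epsilon$. The first has an algebraic coefficient, and the second includes the work done during the fast jump. The result is uniform across the critical damping at which the earlier expansion breaks down. Above that damping, the limit is shown to be exactly independent of $\epsilon$. The optimal damping is obtained to the same accuracy, and the formulas are written out for a self-excited oscillator.

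## 1. Introduction

A nonlinear energy sink is a light damped attachment with an essentially nonlinear spring, which draws energy from a structure by resonance capture [2, 3]. Its action on self-excited vibrations was analyzed by Gendelman and Bar [4] for the Van der Pol oscillator and by Gendelman et al. [5] for wing flutter. Bergeot and Bellizzi [6] treated general structures with one unstable mode. In these works, averaging gives a *slow flow* with two fast variables and one slow variable. Its trajectories climb an S-shaped critical manifold, jump at a fold, and land on another branch. Mitigation is lost when they land above an unstable fixed point. Setting $\epsilon=0$ in this criterion gives the zeroth-order mitigation limit $\rho_0$.

Bergeot [1] reduced the slow flow near the fold to a Riccati equation, solved it with Airy functions, and deduced the prediction $\rho_0+\rho_1\epsilon^{2/3}$. To our knowledge this is the sharpest deterministic result, and it is the starting point of the recent stochastic study [7]. Its derivation is formal. The center manifold is replaced by its tangent space, the slow velocity is frozen, and the landing height is taken to be a pole of the Riccati solution. Moreover, [1] reports that the perturbation series diverges at a critical damping $\mu^*$.

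The local theory of folds is classical. Expansions in $\epsilon^{1/3}$ and $\ln\epsilon$ go back to Dorodnitsyn [8], Mishchenko and Rozov [9] and, in higher dimension, Kolesov and Mishchenko [10]; see also [11]. We claim no novelty for the form of the local expansion, and the use of a center manifold for this problem is due to [1]. The contribution of this paper is the determination of the mitigation limit, which depends on the whole future of the trajectories. We prove the following.

- In the situation of [1], solutions starting near rest are bounded below a value $\rho^*_\epsilon$ and unbounded above it, apart from an interval of length $O(e^{-c/\epsilon})$. With explicit coefficients,
$$\rho^*_\epsilon=\rho_0+\rho_1\epsilon^{2/3}+\rho_2\,\epsilon\ln(1/\epsilon)+\rho_3\,\epsilon+O(\epsilon^{4/3}).$$
- One formula describes $\rho_\epsilon^*$ uniformly across $\mu^*$. At $\mu^*$ the first correction has order $\epsilon^{4/3}$.
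- Beyond $\mu^*$, including dampings for which the folds merge or disappear, the zeroth-order value is exact for all small $\epsilon$.

Section 2 presents the model. Section 3 studies the zeroth-order problem and proves the last statement. Section 4 establishes the scaling law and the new mitigation limit. Section 5 treats an example, and Section 6 concludes.

## 2. Equations of the model

### 2.1. The slow flow

We start from the slow flow derived in [1],
$$\dot\phi_1=\epsilon[(\rho-a)\phi_1-b\phi_2],\qquad 2\dot\phi_2=-\phi_1-\big(\mu+j-\tfrac34j\alpha|\phi_2|^2\big)\phi_2, \tag{1}$$
where $j^2=-1$ and the sign of the cubic term is the one that yields the polar equations of [1]. The amplitudes $\phi_1$ and $\phi_2$ describe the unstable mode and the relative motion of the NES. The parameter $\rho$ is the rescaled growth rate, and $\mu,\alpha>0$ are the NES damping and stiffness. The constants $a=a_R+ja_I$ and $b=b_R+jb_I$ depend on the structure. We assume $b\notin[0,\infty)$.

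In [1], some terms of order $\epsilon$ are discarded from the second equation. They only modify its coefficients, so rescaling $t$ and $\phi_1$ restores the form (1) with slightly shifted parameters. Our estimates are locally uniform in the parameters and therefore apply to that system too.

### 2.2. Reduction to three variables

Set
$$R=\tfrac34\alpha|\phi_1|^2,\qquad W=-\phi_2/\phi_1,\qquad N=R|W|^2,\qquad \sigma=\rho-a_R,$$
and use $t/2$ as the new time. Then
$$\dot W=1-[\mu+j(1-N)]W-2\epsilon(\rho-a+bW)W,\qquad \dot R=\epsilon G,\quad G=4R(\sigma+\operatorname{Re}bW). \tag{2}$$
With $RW=U+jV$, so that $U^2+V^2=NR$, one also has
$$\begin{aligned}\dot N&=2(U-\mu N),\\ \dot U&=R-\mu U+(1-N)V+2\epsilon(\sigma U-a_IV+b_RN),\\ \dot V&=-\mu V-(1-N)U+2\epsilon(\sigma V+a_IU-b_IN).\end{aligned} \tag{3}$$

Throughout, $\rho$ lies in an arbitrary fixed compact interval, $p=(\mu,a,b)$ lies in a small neighborhood of a given point $p_0$, and $\epsilon$ is small. Constants $C,c>0$ are uniform in these quantities. The smoothness order $r$ is finite but as large as we wish.

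The disc $|W|\le2/\mu$ is forward invariant, and we work inside it.

**Definition 2.1.** A solution is *initially small* if $|W(0)|\le 2/\mu$ and $0<R(0)\le R_0$, where $R_0$ is a small constant independent of $\epsilon$. It is *harmless* if it is bounded for $t\ge0$, and *harmful* if $R\to\infty$.

Outside the disc, $|\phi_2|$ decays at rate at least $\mu/2$. Hence every small perturbation of rest either tends to zero or becomes initially small.

## 3. Asymptotic analysis: the zeroth-order approximation and its range of exactness

### 3.1. Critical manifold and fold points

The fast subsystem is (2) with $\epsilon=0$. Its equilibria form the critical manifold
$$W=\mathcal W(N)=\frac1{\mu+j(1-N)},\qquad R=P(N)=N[\mu^2+(1-N)^2].$$
Its divergence is $-2\mu$, and its Jacobian determinant at an equilibrium is $P'(N)$. For $\mu\le1/\sqrt3$ put
$$d=\sqrt{1-3\mu^2},\qquad N_L=\frac{2-d}3,\qquad N_U=N_L+d,\qquad R_L=N_L^2N_U .$$
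Then
$$P(N_L+n)=R_L-n^2(d-n). \tag{4}$$
Thus, for $d>0$, $N_L$ is the left fold, $N_U$ is the attracting equilibrium at the same level, and $P'(N_U)=d^2$. For $\mu>1/\sqrt3$ we have $P'>0$, and we regard $[N_L,N_U]$ as empty.

**Lemma 3.1.** Every orbit of the fast subsystem converges to an equilibrium, and there is no homoclinic orbit.

*Proof.* Orbits are bounded and equilibria are finite in number. A periodic orbit, or a closed curve made of equilibria and connecting orbits, would bound an invariant region of positive area. This is impossible because area contracts. The Poincaré–Bendixson theorem gives the claim. ∎

In particular, for $d>0$ and $R=R_L$, the orbit leaving the saddle-node $\mathcal W(N_L)$ converges to $\mathcal W(N_U)$. We call it the *jump orbit*. It depends only on $\mu$.

### 3.2. Fixed points

On the critical manifold, $G=4R(\sigma-D(N))$, where
$$D(N)=-\operatorname{Re}\big(b\mathcal W(N)\big)=\frac{b_I(N-1)-\mu b_R}{\mu^2+(N-1)^2}. \tag{5}$$
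Write $-b=|b|e^{-j\beta}$ with $|\beta|<\pi$, and $N-1=\mu\tan\theta$. Then $D=\frac{|b|}{2\mu}[\cos\beta+\cos(2\theta-\beta)]$. So $\{D>0\}$ is an interval, on which $D$ rises to a nondegenerate maximum and then falls. The maximum is given by
$$N_S=1+\frac{\mu b_I}{|b|-b_R},\qquad D_S=D(N_S)=\frac{|b|-b_R}{2\mu}.$$
We write $\rho^S=a_R+D_S$, $D_L=D(N_L)$ and $D_U=D(N_U)$. The critical damping $\mu^*$ of [1] is defined by $N_S=N_U$.

The fixed points can be found exactly for $\epsilon>0$. If $\dot R=0$ and $R>0$, then $\rho-a+bW$ is purely imaginary. The equation $\dot W=0$ then gives $W=\mathcal W(M)$ for a real $M$, with $N=M+2\epsilon(\operatorname{Im}bW-a_I)$. Hence the fixed points with $R>0$ are
$$W=\mathcal W(M),\qquad \sigma=D(M),\qquad R=P_\epsilon(M):=P(M)+2\epsilon Q(M), \tag{6}$$
where
$$Q(M)=\mu b_I-(1-M)b_R-a_I[\mu^2+(1-M)^2].$$

### 3.3. The possible responses

**Lemma 3.2.** Let $0\le R_1<R_2$. Suppose that $\sigma-D(N)$ has constant sign and modulus at least $c$ whenever $P(N)\in[R_1,R_2]$. If the sign is positive, every solution with $R\ge R_1$ and $R>0$ eventually reaches $R\ge R_2$. If it is negative, a solution starting with $R\le R_1$ never reaches $R_2$.

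*Proof.* By Lemma 3.1, $\sigma+\operatorname{Re}bW$ tends along each fast orbit to a value $\sigma-D(N)$. By compactness there is a $T_1$ with the following property. From every initial point in the strip, the integral of this function over some $[0,T]$, $T\le T_1$, has the given sign and modulus at least $1$.

During that time the solution of (2) is $O(\epsilon)$-close to the fast orbit. So $\ln R$ moves by at least $2\epsilon$ in the given direction, with intermediate excursions of size $O(\epsilon)$. Iterating proves both claims. ∎

**Lemma 3.3.** If $\sigma\ge c>0$, there is an $R_\infty$, independent of $\epsilon$, such that every initially small solution reaching $R_\infty$ is harmful.

*Proof.* Let $H=(N-1)^2/4-V$. By (3) and Young's inequality,
$$\dot H=-\mu H-\tfrac\mu4(N-1)(3N+1)+O\big(\epsilon(\sqrt{NR}+N)\big)\le-\mu H+C(1+R)^{2/3}.$$
Since $|\dot R|\le C\epsilon R$, the quotient $H/(1+R)^{2/3}$ stays bounded above. With $|V|\le\sqrt{NR}$ this gives $N\le C(1+R)^{1/3}$. Thus $|W|\le CR^{-1/3}$ for $R\ge1$, and $G\ge2\sigma R$ for large $R$. ∎

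Next consider a compact arc of the critical manifold on which $P'>0$. By Fenichel's theorem [12], it has a tubular neighborhood $\mathcal U$ that solutions can leave only through its ends. The tube contains an attracting slow manifold $W=W_s(R)$, which is $O(\epsilon)$-close to the arc and carries all fixed points in $\mathcal U$. There is a projection onto this manifold, along stable fibers, that commutes with the flow. These objects are $C^r$, also in $\epsilon$ and the parameters.

Let $\Pi=R+\epsilon\Pi_1$ be the $R$-coordinate of the projection. It obeys a scalar equation $\dot\Pi=\epsilon\Phi(\Pi)$.

**Lemma 3.4.** If $\Pi=P_\epsilon(M)>0$, with $M$ on the arc, then $\Phi(\Pi)$ has the sign of $\sigma-D(M)$. At $\epsilon=0$,
$$\Pi_1=\int_0^\infty[G(W(t),R)-G(W(\infty),R)]\,dt, \tag{7}$$
where $W(t)$ is the fast orbit of the point considered.

*Proof.* We have $\Phi/(4\Pi)=\sigma+\operatorname{Re}bW_s(\Pi)$. This is increasing in $\sigma$ because $\partial_\sigma W_s=O(\epsilon)$, and it vanishes at $\sigma=D(M)$ by (6).

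At order $\epsilon$, the equation for $\Pi$ says that the derivative of $\Pi_1$ along the fast flow is $G(W(\infty),R)-G(W,R)$. Since $\Pi_1=0$ on the arc, (7) follows. ∎

### 3.4. Exactness of the zeroth-order limit

**Theorem 3.5.** Suppose that $N_S>0$ and $N_S\notin[N_L,N_U]$ at $p_0$. For all small $\epsilon$, every initially small solution is harmless if $\rho\le\rho^S$ and harmful if $\rho>\rho^S$.

*Proof.* Let $R_S=P(N_S)$, and let $\mathcal U$ be a tube around the arc through $N_S$ with $|R-R_S|\le\eta$, for small $\eta$. An initially small solution at the level $R_S-\eta/2$ lies in $\mathcal U$ a bounded time later, for one of two reasons.

- If $\mu<1/\sqrt3$ and $N_S<N_L$, it has followed the left branch since its initial transient, because the fast equilibrium is unique for $R\le R_0$.
- In the other cases the fast equilibrium is unique at that level, and Lemma 3.1 and compactness apply.

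If $\sigma\le D_S$, then $\Phi\le0$ at $P_\epsilon(N_S)$, so $\Pi$ cannot cross this value. The solution can leave $\mathcal U$ only downward, and the argument then starts again. Hence it is bounded.

If $\sigma>D_S$, then $\Phi>0$ throughout $\mathcal U$. Also $\sigma-D\ge c$ at all equilibria with $|R-R_S|\ge\eta/2$. By Lemma 3.2 the solution reaches $\mathcal U$, crosses it, and reaches $R_\infty$. Lemma 3.3 concludes. ∎

## 4. Scaling law near the left fold and the mitigation limit

### 4.1. Center manifold reduction

Let $\mu<1/\sqrt3$ and $G_L:=4R_L(\sigma-D_L)>0$, and write $q=(\sigma,p)$. Near the left fold, $V=-\sqrt{NR-U^2}$, and we can use the coordinates $(N,u,R)$ with $u=\dot N$. By (3),
$$\dot u=-2\mu u+\mathcal F+4\epsilon(\sigma U-a_IV+b_RN),\qquad \mathcal F=2[R-\mu U+(1-N)V].$$
On the critical manifold $U=\mu N$ and $V=-N(1-N)$. Direct differentiation there gives $\mathcal F=0$, $\partial_u\mathcal F=0$ and $\partial_R\mathcal F=1$.

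The only nonzero eigenvalue at the fold is $-2\mu$. The center manifold theorem with stable foliation [13, Ch. 5] therefore gives a locally invariant graph $u=F(N,R,\epsilon)$ containing all nearby equilibria. It also gives a projection onto this graph that commutes with the flow and preserves $R$ when $\epsilon=0$. Both are $C^r$, also in $\epsilon$ and $q$. The transverse variable $v=u-F$ decays exponentially. Invariance reads
$$(2\mu+F_N)F+\epsilon GF_R=\mathcal F+4\epsilon(\sigma U-a_IV+b_RN). \tag{8}$$

At the fold $F_R=1/(2\mu)$, so we can write $F=h\,(R-\tilde P(N,\epsilon))$ with $h>0$ and $\tilde P(N,0)=P(N)$. Differentiating (8) in $R$ on the critical manifold gives $(2\mu-hP')h=1$. At the fold, derivatives along the critical manifold coincide with $\partial_N$, because $P'(N_L)=0$. Hence, at that point,
$$h=\frac1{2\mu},\qquad \partial_N\frac1h=\frac d\mu,\qquad \partial_NG=-4R_LD'(N_L). \tag{9}$$
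Differentiating (8) in $\epsilon$ at the fold shows that the local maximum of $\tilde P$ is $R_{\max}=R_L+\epsilon\lambda+O(\epsilon^2)$, where
$$\lambda=-2\mu F_\epsilon=\frac{G_L}{2\mu}-4N_L[\mu\sigma+a_I(1-N_L)+b_R]. \tag{10}$$

Let $\xi$ be the increasing Morse coordinate defined by $\xi^2=R_{\max}-\tilde P$. By (4),
$$\xi=n\sqrt{d-n}\quad\text{at }\epsilon=0,\qquad n=N-N_L. \tag{11}$$
Put $\gamma=G/(h\,\xi_N)$. For $\epsilon=0$ and $R=R_L$ we have $\xi_N=\sqrt d\,(1-n/d)+O(n^2)$. So (9) gives $\gamma=\gamma_0+\gamma_1\xi+O(\xi^2)$, with
$$\gamma_0=\frac{2\mu G_L}{\sqrt d},\qquad \gamma_1=\frac{2\mu}d\Big[G_L\Big(\frac1d+\frac d{2\mu^2}\Big)-4R_LD'(N_L)\Big]. \tag{12}$$

Finally set $x=\gamma_0^{-1/3}\xi$, $y=\gamma_0^{-2/3}(R-R_{\max})$ and $g=\gamma/\gamma_0$. Up to a positive time factor, the flow on the center manifold is
$$\dot x=y+x^2,\qquad \dot y=\epsilon g(x,y,\epsilon,q), \tag{13}$$
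with
$$g(x,0,0,q)=1+\kappa x+x^2g_2(x,q),\qquad \kappa=\gamma_1\gamma_0^{-2/3}.$$
No term has been neglected in (13).

### 4.2. Solution of the reduced equation

Let $-\Omega=-2.3381\ldots$ be the first zero of $\operatorname{Ai}$. For $s<\Omega$ define
$$\varphi(s)=\frac{\operatorname{Ai}(-s)}{\operatorname{Ai}'(-\Omega)},\qquad X=-\frac{\varphi'}\varphi,\qquad E=s\varphi^2+\varphi'^2=\int_{-\infty}^s\varphi^2 .$$
Then $dX/ds=w$, where $w=s+X^2=E/\varphi^2>0$. Hence $s$ is a function $Y_0(X)$ of $X\in\mathbb R$, with $dY_0/dX=1/w$ and $dE/dX=E/w^2$. Define
$$Y_1(X)=\frac1E\int_{-\infty}^X\frac{EX}{w}\,dX=-\ln\varphi+\frac1E\int_{-\infty}^{s}\varphi^2\ln\varphi\,ds,\qquad C_*=\int_{-\infty}^\Omega\varphi^2\ln\varphi\,ds .$$
The second expression for $Y_1$ follows by integration by parts in $s$.

Write $\langle X\rangle=1+|X|$. For $X\le0$, the Airy asymptotics give $w\asymp\langle X\rangle^{-1}$, $|Y_0|\le C\langle X\rangle^2$ and $E\le Ce^{-|X|^3}$. As $X\to+\infty$, Taylor expansion at $s=\Omega$ gives
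$$Y_0=\Omega-X^{-1}+O(X^{-3}),\qquad E=1+O(X^{-3}),\qquad Y_1=\ln X+C_*+O(X^{-2}). \tag{14}$$

The next lemma is a form of the classical fold expansion [9]. We prove it because we need the term of order $\epsilon$ explicitly, together with a differentiable remainder.

**Lemma 4.1.** Let $\nu=\epsilon^{1/3}$ and fix a small $\delta>0$. System (13) has an orbit $y=y_a(x)$, $|x|\le\delta$, with $y_a+x^2\ge c\epsilon$, such that
$$y_a(\nu X)=\nu^2Y_0(X)+\nu^3\kappa Y_1(X)+O(\nu^4)\quad\text{for bounded }X, \tag{15}$$
$$y_a(\delta)=\Omega\nu^2+\nu^3\Big[\kappa\ln\frac\delta\nu+\kappa C_*-\frac1\delta+\int_0^\delta g_2\,dx\Big]+O(\nu^4). \tag{16}$$
The $q$-gradient of the remainder in (16) is also $O(\nu^4)$.

*Proof.* Put $x=\nu X$ and $y=\nu^2(Y_0+z)$. The orbit equation $(y+x^2)\,dy/dx=\epsilon g$ becomes
$$z'+\frac z{w^2}=\mathcal N(z):=\frac{g-1}{w+z}+\frac{z^2}{w^2(w+z)} .$$
We solve $z=\mathcal T\mathcal N(z)$ on $|X|\le\delta/\nu$, where $\mathcal Tf=E^{-1}\int_{-\delta/\nu}^XEf\,dX$.

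Let $m(X)=\ln(e+\max\{X,0\})$. Then
$$m/w\le C\langle X\rangle,\qquad \mathcal T(\langle X\rangle/w)\le Cm .$$
For $X\le0$, the second bound follows from $\langle X\rangle/w\le C/w^2=CE'/E$. For $X\ge0$, it follows from $E\asymp1$ and $w\asymp\langle X\rangle^2$.

Consider the ball $|z|\le K\nu m$. Since $\nu\langle X\rangle\le2\delta$, on this ball $|z|/w\le CK\delta$, which we make smaller than $1/2$. Also $|g-1|+|\partial_qg|\le C\nu\langle X\rangle$. It follows that
$$|\mathcal N|\le C(1+K^2\delta)\frac{\nu\langle X\rangle}w,\qquad m|\partial_z\mathcal N|\le C(1+K)\delta\frac{\langle X\rangle}w,\qquad |\partial_q\mathcal N|\le C\frac{\nu\langle X\rangle}w .$$
Choose $K$ large and then $\delta$ small. The map $\mathcal T\mathcal N$ is then a uniform contraction of the ball in the norm $\sup|z|/m$. Its fixed point is $C^1$ in $q$ and satisfies $|z|+|\partial_qz|\le C\nu m$. Moreover $y_a+x^2\ge\nu^2w/2\ge c\epsilon$.

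Now write
$$\mathcal N(z)=\frac{\kappa\nu X+\nu^2X^2g_2(\nu X)}w+\mathcal R .$$
The bounds on $z$ and $\partial_qz$ give, for $\mathcal R$ and its total $q$-derivative,
$$|\mathcal R|+|d_q\mathcal R|\le C\nu^2\Big[\frac{1+|Y_0|}w+\frac{\langle X\rangle m}{w^2}+\frac{m^2}{w^3}\Big].$$
The bracket is $O(\langle X\rangle^3)$ for $X\le0$ and $O(\langle X\rangle^{-2})$ for $X\ge0$. It is therefore integrable against $E$. This gives $z=\kappa\nu Y_1+O(\nu^2)$ for bounded $X$, which is (15).

The function $EX^2/w-\mathbf 1_{X>0}$ is integrable on $\mathbb R$. Hence
$$z(\delta/\nu)=\kappa\nu Y_1(\delta/\nu)+\nu\int_0^\delta g_2\,dx+O(\nu^2),$$
and the same holds after differentiation in $q$. Together with (14), this proves (16). ∎

**Lemma 4.2.** Fix $0<\eta'<\eta<\delta^2/2$. Consider an orbit of (13) starting in the rectangle $|x|\le\delta$, $|y|\le\eta$, with $y\le-\eta'$. It leaves the rectangle through $x=\delta$, at a height at most $y_a(\delta)+e^{-c/\epsilon}$. If it starts with $x\le-\frac12|y|^{1/2}$, then $|y-y_a(x)|\le e^{-c/\epsilon}$ from the height $-\eta'/2$ until it leaves.

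*Proof.* In the rectangle $\dot y>0$, and $\dot x>0$ on both vertical sides. An orbit to the right of $y_a$ cannot cross it, so it exits below $y_a(\delta)$. Orbits to the left satisfy the hypothesis of the last statement, which it remains to prove.

While $y\le-\eta'/2$, the region $x\le-\frac12|y|^{1/2}$ is forward invariant. There $|y+x^2|\le3x^2$, and so $\partial_x[(y+x^2)/g]\le-c$ for small $\delta$. The equation $\epsilon\,dx/dy=(y+x^2)/g$ then makes the orbit exponentially close to $y_a$ at the height $-\eta'/2$.

Since $y_a+x^2\ge c\epsilon$, the orbit is by then in the forward invariant region $y+x^2>0$. In this region $\partial_y[g/(y+x^2)]<0$, so the vertical distance between the two orbits does not increase with $x$. ∎

**Theorem 4.3 (scaling law).** Let $\mu<1/\sqrt3$ and $\sigma>\max_{[0,N_L]}D$. During its first passage near the fold, every initially small solution satisfies, for $n=N-N_L=O(\epsilon^{1/3})$,
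$$R=R_L+(\gamma_0\epsilon)^{2/3}Y_0(X)+\epsilon\,[\gamma_1Y_1(X)+\lambda]+O(\epsilon^{4/3}),\qquad X=\frac{n\sqrt{d-n}}{(\gamma_0\epsilon)^{1/3}} . \tag{17}$$

*Proof.* The solution enters a thin tube around the left branch. There $G\ge cR$, so it climbs to the neighborhood of the fold. It then spends a time of order $1/\epsilon$ in that neighborhood before $y$ approaches $0$, and $v$ becomes exponentially small. Apply Lemma 4.2 and (15). Replacing $\xi$ by (11) changes $X$ by $O(\epsilon^{2/3})$, and hence $R$ by $O(\epsilon^{4/3})$. ∎

The law of [1] corresponds to the first two terms of (17), with $\sqrt{d-n}$ replaced by $\sqrt d$.

### 4.3. The mitigation limit

Put $B=(1+d)b_I-3\mu b_R$. By (5), $P(N)D(N)=N[b_I(N-1)-\mu b_R]$, whence
$$R_L(D_U-D_L)=\frac{dB}3,\qquad R_LD'(N_L)=\frac B3-d\,b_I .$$
The situation studied in [1] is
$$\mu<1/\sqrt3,\qquad N_L<N_S\le N_U,\qquad B>0. \tag{H}$$
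The condition $B>0$ says that, at the zeroth-order limit, the slow drift carries trajectories through the fold.

Under (H) we have $D_U>0$. Indeed, $D>0$ on $[N_S,\infty)$ if $b_I\ge0$, while $D_U>D_L>0$ if $b_I<0$. On $[0,N_L]$ we then have $D\le\max\{0,D_L\}<D_U$.

At $\sigma=D_U$, the coefficients (12) simplify to
$$\gamma_0=\frac83\mu\sqrt d\,B,\qquad \gamma_1=\frac{4dB}{3\mu}+8\mu b_I . \tag{18}$$
For the same $\sigma$, define along the jump orbit
$$\mathcal J=\lim_{t\to-\infty}\Big[4R_L\int_t^\infty\operatorname{Re}\big(b[W(t')-\mathcal W(N_U)]\big)\,dt'-\frac{\gamma_0}{\xi(t)}+\gamma_1\ln\xi(t)\Big], \tag{19}$$
with $\xi$ given by (11). The integrand, with its prefactor, is $G$. It decays exponentially as $t'\to+\infty$. The limit exists because $G\,dt=\gamma\,d\xi/\xi^2$ near the fold. Finally, with $\lambda$ from (10) at $\sigma=D_U$, set
$$\Lambda=\mathcal J+C_*\gamma_1+\lambda-2Q(N_U). \tag{20}$$

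**Theorem 4.4.** Let $p_0$ satisfy (H). For $p$ near $p_0$ and small $\epsilon$, there is a $C^1$ function $M_\epsilon(p)$ with
$$d^2(M_\epsilon-N_U)=\Omega(\gamma_0\epsilon)^{2/3}+\frac{\gamma_1}3\,\epsilon\ln\frac1{\gamma_0\epsilon}+\Lambda\epsilon+O(\epsilon^{4/3}), \tag{21}$$
where the coefficients are (18)–(20) and the $p$-gradient of the remainder is also $O(\epsilon^{4/3})$, such that the following holds. Put
$$\rho^*_\epsilon=a_R+D\big(\max\{N_S,M_\epsilon\}\big). \tag{22}$$
Every initially small solution is harmless if $\rho\le\rho^*_\epsilon-e^{-c/\epsilon}$, and harmful if $\rho\ge\rho^*_\epsilon+e^{-c/\epsilon}$.

*Proof.* Let $\sigma_0=D_U(p_0)$. In Steps 1–3 we take $|\sigma-\sigma_0|\le\omega$, with $\omega$ small and fixed.

*Step 1: the landing level.* Let $\mathcal U$ be a tube around the arc through $N_U$ with $|R-R_L|\le\eta_0$. We take $\eta_0$ so small that $D>0$ on the arc. Let $\mathcal B$ be the box $|x|\le\delta$, $|y|\le\eta$, $|v|\le\delta_1$, where $(x,y)$ are the coordinates of the projection onto the center manifold.

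The jump orbit converges to $\mathcal W(N_U)$. So, for small $\eta$ and $\delta_1$, the face $x=\delta$ of $\mathcal B$ is carried into $\mathcal U$ in a fixed time $T$. The value of $\Pi$ at that time has the form
$$\mathcal L(y,v)=R_L+\gamma_0^{2/3}y+\epsilon\,\ell(y,v,\epsilon,q),$$
where $\ell$ is smooth. When $\sigma=D_U$, the function $G$ vanishes at the end of the jump orbit. Then (7) and (10) give
$$\ell(0,0,0,q)=\lambda+\int_{t_\delta}^\infty G\,dt, \tag{23}$$
where $t_\delta$ is the time at which the jump orbit crosses $x=\delta$.

Define $L=\mathcal L(y_a(\delta),0)$, and let $M(\sigma)$ be the solution near $N_U$ of $P_\epsilon(M)=L$. By Lemma 4.1, both $M-N_U$ and $\partial_\sigma M$ are $O(\epsilon^{2/3})$.

*Step 2: where solutions land.* Write $\zeta=e^{-c/\epsilon}$. As in Theorem 4.3, an initially small solution first leaves $\mathcal B$ with $v$ and $y-y_a(\delta)$ exponentially small. It therefore arrives in $\mathcal U$ with
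$$P_\epsilon(M-\zeta)\le\Pi\le P_\epsilon(M+\zeta). \tag{24}$$

We claim that the upper bound also holds on all later passages. At $R=R_L$, every fast orbit enters the interior of $\mathcal B$ or of $\mathcal U$, by Lemma 3.1. By compactness there is a small $\eta_1\in(0,\eta_0/2)$ such that any solution with $R=R_L-\eta_1$ enters $\mathcal B\cup\mathcal U$ within a bounded time. There are three cases.

- It enters $\mathcal U$. Then $\Pi=R_L-\eta_1+O(\epsilon)<L$.
- It enters $\mathcal B$ and leaves with $R\le R_L-\eta_1/2$. By Lemma 4.2 it leaves through $x=\delta$, and again $\Pi<L$ on arrival in $\mathcal U$.
- It enters $\mathcal B$ and leaves at a higher level. It has then stayed there for a time at least $c/\epsilon$, so $v$ is exponentially small. Lemma 4.2 and $\partial_y\mathcal L>0$ give the upper bound in (24).

In each case $R\le R_L+o(1)$ until the arrival in $\mathcal U$. This argument makes no assumption on what the solution did at lower levels, for instance at the right fold.

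*Step 3: the alternative.* Put $\hat D(M)=D(\max\{M,N_S\})$. For $M$ near $N_U$, this is the maximum of $D$ on $[M,\infty)$.

Suppose that $\sigma\le\hat D(M(\sigma)+\zeta)$. By Lemma 3.4, $\Phi\le0$ at the level $P_\epsilon(\max\{M+\zeta,N_S\})$. This level is interior to $\mathcal U$ and is not below any arrival value of Step 2. If a solution reached $R_L+\eta_0$, consider the last earlier time at which $R=R_L-\eta_1$. After that time it arrives in $\mathcal U$, and it can neither cross this level nor leave through the lower end. This is a contradiction, so the solution is harmless.

Suppose instead that $\sigma>\hat D(M(\sigma)-\zeta)$. By (24) and Lemma 3.4, $\Phi>0$ from the first arrival value up to the top of $\mathcal U$. For $R\ge R_L+\eta_0/2$ we have $\sigma-D\ge c$. Lemmas 3.2 and 3.3 show that the solution is harmful.

The maps $\sigma\mapsto\hat D(M(\sigma)\pm\zeta)$ have Lipschitz constant $O(\epsilon^{2/3})$. So $\hat D\circ M$ has a unique fixed point $\sigma^*$. The first case holds for $\sigma\le\sigma^*-C\zeta$, and the second for $\sigma\ge\sigma^*+C\zeta$.

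*Step 4: the other values of $\sigma$.* Shrink the neighborhood of $p_0$ if necessary. If $\sigma\le\sigma_0-\omega$, then $\sigma-D\le-c$ in a thin strip just above $R_L$, and Lemma 3.2 gives boundedness. If $\sigma\ge\sigma_0+\omega$, the solution climbs the left branch to a level just below $R_L$. From that level upward, $\sigma-D\ge c$ at all equilibria, and Lemmas 3.2 and 3.3 apply.

*Step 5: the expansion.* Let $\sigma_\epsilon$ be the unique fixed point of $D\circ M$, and set $M_\epsilon=M(\sigma_\epsilon)$. If $M_\epsilon\ge N_S$, then $\sigma^*=\sigma_\epsilon=D(M_\epsilon)$. If $M_\epsilon<N_S$, then
$$|M(D_S)-M_\epsilon|\le C\epsilon^{2/3}|D_S-D(M_\epsilon)|<N_S-M_\epsilon .$$
Hence $M(D_S)<N_S$ and $\sigma^*=D_S$. This proves that $a_R+\sigma^*$ equals (22).

By implicit differentiation, $\sigma_\epsilon-D_U$ and its $p$-gradient are $O(\epsilon^{2/3})$. In (16) and in $\mathcal L$ we may therefore replace $\sigma_\epsilon$ by $D_U$, at a cost $O(\epsilon^{4/3})$ in the $C^1$ norm.

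Along the jump orbit, $\gamma_0^{2/3}g\,dx/x^2=G\,dt$. Consequently
$$\gamma_0^{2/3}\Big[\kappa\ln\delta-\frac1\delta+\int_0^\delta g_2\,dx\Big]+\int_{t_\delta}^\infty G\,dt=\mathcal J-\frac{\gamma_1}3\ln\gamma_0 .$$
Combining this with (16) and (23) gives
$$L-R_L=\Omega(\gamma_0\epsilon)^{2/3}+\frac{\gamma_1}3\,\epsilon\ln\frac1{\gamma_0\epsilon}+(\mathcal J+C_*\gamma_1+\lambda)\epsilon+O(\epsilon^{4/3}).$$
On the other hand, $P_\epsilon(M_\epsilon)=L$ gives
$$L-R_L=d^2(M_\epsilon-N_U)+2\epsilon Q(N_U)+O(\epsilon^{4/3}).$$
Both relations hold in the $C^1$ norm in $p$, and (21) follows. ∎

If $b_I\ge0$, Theorems 3.5 and 4.4 together cover every damping $\mu>0$. Indeed, $N_S\ge1>N_L$ in that case. When $N_S\le N_U$, the inequality $B>0$ is evident if $b_R\le0$, and it follows from $D_L<0<D_U$ if $b_R>0$.

### 4.4. Explicit expansion and optimal damping

**Corollary 4.5.** Uniformly on compact sets of parameters satisfying (H),
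$$\rho^*_\epsilon=\rho_0+\rho_1\epsilon^{2/3}+\rho_2\,\epsilon\ln(1/\epsilon)+\rho_3\,\epsilon+O(\epsilon^{4/3}), \tag{25}$$
where, with $\chi=D'(N_U)/d^2$,
$$\rho_0=a_R+D_U,\qquad \rho_1=\chi\Omega\gamma_0^{2/3},\qquad \rho_2=\frac{\chi\gamma_1}3,\qquad \rho_3=\chi\Big(\Lambda-\frac{\gamma_1}3\ln\gamma_0\Big).$$
At the critical damping, where $N_S=N_U$, one has $\chi=0$ and
$$\rho^*_\epsilon=\rho^S+\frac{D''(N_S)\,\Omega^2}{2d^4}(\gamma_0\epsilon)^{4/3}+O\big(\epsilon^{5/3}\ln(1/\epsilon)\big). \tag{26}$$

*Proof.* Here $M_\epsilon>N_U\ge N_S$. Expand $D(M_\epsilon)$ about $N_U$ and use (21). ∎

The coefficients $\rho_0$ and $\rho_1$ agree with those of [1], whose prediction is thus proved. If $b_I\ge0$ and $N_S<N_U$, then $\gamma_1>0$ and $\chi<0$. In that case the prediction of [1] overestimates the limit, by an amount of exact order $\epsilon\ln(1/\epsilon)$.

The difficulty met in [1] at $\mu^*$ comes from expressing the fixed point as a function of $\rho$, which has a square-root singularity at $\rho^S$. Formula (22) expresses $\rho$ as a function of the fixed point and stays regular. Since $D''(N_S)<0$, (26) also shows that the order of the remainder in (25) cannot be improved uniformly.

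**Corollary 4.6.** Fix $a$ and $b$. Let $\mu_0$ be a nondegenerate local maximum of $\rho_0(\mu)$ at which (H) holds with $N_S<N_U$. Then $\rho^*_\epsilon$ has a local maximum near $\mu_0$, and every such maximum satisfies
$$\mu^{\rm opt}_\epsilon=\mu_0-\frac{\rho_1'\,\epsilon^{2/3}+\rho_2'\,\epsilon\ln(1/\epsilon)+\rho_3'\,\epsilon}{\rho_0''}\bigg|_{\mu=\mu_0}+O(\epsilon^{4/3}). \tag{27}$$

*Proof.* Existence follows from the uniform convergence $\rho^*_\epsilon\to\rho_0$. By Theorem 4.4, (25) can be differentiated in $\mu$ with the same remainder. The equation $\partial_\mu\rho^*_\epsilon=0$ first gives $\mu-\mu_0=O(\epsilon^{2/3})$. Taylor expansion then gives (27). ∎

The term in $\epsilon^{2/3}$ appears in [1], where it is printed with the opposite sign.

## 5. Application to a self-excited oscillator coupled to an NES

Consider an oscillator with negative damping carrying one NES:
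$$\ddot x_1-2\epsilon\rho\dot x_1+x_1+\epsilon\ddot x_2=0,\qquad \ddot x_2+\mu(\dot x_2-\dot x_1)+\alpha(x_2-x_1)^3=0 .$$
Write $x_1+\epsilon x_2=-\operatorname{Re}(\phi_1e^{jt})$ and $x_2-x_1=\operatorname{Im}(\phi_2e^{jt})$. Averaging gives the slow flow (1) with $a=j/2$ and $b=-1/2$. Then
$$N_S=1,\qquad \mu^*=\tfrac12,\qquad \gamma_0=4\mu^2\sqrt d,\qquad \gamma_1=2d .$$
For small $\epsilon$, the mitigation limit of this slow flow is as follows.

- For $0<\mu<1/2$,
$$\rho^*_\epsilon=\frac{9\mu}{2(2-d)^2}-\frac{27\mu(2d-1)}{d^2(2-d)^4}\Big[\Omega(\gamma_0\epsilon)^{2/3}+\frac{2d}3\,\epsilon\ln\frac1{\gamma_0\epsilon}+\Lambda\epsilon\Big]+O(\epsilon^{4/3}).$$
- For $\mu=1/2$,
$$\rho^*_\epsilon=1-2^{16/3}\Omega^2\epsilon^{4/3}+O\big(\epsilon^{5/3}\ln(1/\epsilon)\big).$$
- For every $\mu>1/2$, the limit is exactly $1/(2\mu)$.

The switch in (22) occurs when $M_\epsilon=1$, that is, at
$$\mu=\tfrac12+2^{2/3}\Omega\,\epsilon^{2/3}+O\big(\epsilon\ln(1/\epsilon)\big).$$

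For $\mu<1/2$ one finds $\mu\,\partial_\mu\ln\rho_0=(d^2+2d-2)/(d(2-d))$. The zeroth-order optimum is therefore at $d=\sqrt3-1$, or $\mu_0^2=2/\sqrt3-1$. It is nondegenerate, so (27) applies. At this damping the closed forms give $\rho_2/\rho_1\approx0.32$. The logarithmic term of (25) is then about 22% of the $\epsilon^{2/3}$ term even for $\epsilon=10^{-3}$.

## 6. Conclusion

The mitigation limit of the slow flow has been shown to exist up to an exponentially small interval, and it has been computed with error $O(\epsilon^{4/3})$. The $\epsilon^{2/3}$ law of [1] is confirmed and completed by terms in $\epsilon\ln(1/\epsilon)$ and $\epsilon$. The new formula remains valid across the critical damping, beyond which the zeroth-order limit is exact. The same accuracy carries over to the optimal damping.

These results concern the slow flow. They do not bound the error made in deriving it from the mechanical system, and no numerical comparison is reported. The constants are not uniform as $\mu\to0$: for $b_I>0$, (18) shows that $\rho_2/\rho_1$ grows like $\mu^{-5/3}$. Finally, when $b_I<0$, we have not treated the cases $N_S\le0$ and $N_S=N_L$, nor the case $N_L<N_S\le N_U$ with $B\le0$.

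## References

[1] B. Bergeot, Scaling law for the slow flow of an unstable mechanical system coupled to a nonlinear energy sink, *J. Sound Vib.* 503 (2021) 116109; arXiv:2512.14943.

[2] O. Gendelman, L. I. Manevitch, A. F. Vakakis, R. M'Closkey, Energy pumping in nonlinear mechanical oscillators: Part I, *J. Appl. Mech.* 68 (2001) 34–41.

[3] A. F. Vakakis, O. Gendelman, Energy pumping in nonlinear mechanical oscillators: Part II, *J. Appl. Mech.* 68 (2001) 42–48.

[4] O. V. Gendelman, T. Bar, Bifurcations of self-excitation regimes in a Van der Pol oscillator with a nonlinear energy sink, *Physica D* 239 (2010) 220–229.

[5] O. V. Gendelman, A. F. Vakakis, L. A. Bergman, D. M. McFarland, Asymptotic analysis of passive nonlinear suppression of aeroelastic instabilities of a rigid wing in subsonic flow, *SIAM J. Appl. Math.* 70 (2010) 1655–1677.

[6] B. Bergeot, S. Bellizzi, Steady-state regimes prediction of a multi-degree-of-freedom unstable dynamical system coupled to a set of nonlinear energy sinks, *Mech. Syst. Signal Process.* 131 (2019) 728–750.

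[7] B. Bergeot, N. Berglund, I. Zogheib, The dynamic saddle-node bifurcation with noise on the slow variable, arXiv:2512.10460 (revised April 2026).

[8] A. A. Dorodnitsyn, Asymptotic solution of Van der Pol's equation, *Prikl. Mat. Mekh.* 11 (1947) 313–328.

[9] E. F. Mishchenko, N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum, 1980.

[10] A. Yu. Kolesov, E. F. Mishchenko, Asymptotics of relaxation oscillations, *Math. USSR-Sb.* 65 (1990) 1–17.

[11] S. van Gils, M. Krupa, P. Szmolyan, Asymptotic expansions using blow-up, *Z. Angew. Math. Phys.* 56 (2005) 369–397.

[12] N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979) 53–98.

[13] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics, Part I*, World Scientific, 1998.
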